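\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\chis}[1]{\chi_{\textrm{st}}'(#1)}
\newcommand{\treebound}{\left\lfloor \frac{3}{2}\Delta \right\rfloor}

\title{Short proofs for star edge colorings of trees and outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge coloring is a \textit{star edge coloring} if every path and every cycle with four edges receives at least three colors. We give short, self-contained proofs of the bounds of Bezegov\'a, Lu\v{z}ar, Mockov\v{c}iakov\'a, Sot\'ak and \v{S}krekovski for trees, outerplanar graphs and subcubic outerplanar graphs.
\end{abstract}

\section{Introduction}

A \textit{star edge coloring} of a graph $G$ is a proper edge coloring in which no path or cycle with four edges is bichromatic. The \textit{star chromatic index} $\chis{G}$ is the least number of colors in such a coloring.

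The notion is due to Liu and Deng~\cite{LiuDen}. Dvo\v{r}\'ak, Mohar and \v{S}\'amal~\cite{DMS} bounded $\chis{G}$ by a near-linear function of the maximum degree, and showed that seven colors suffice for subcubic graphs; see~\cite{LeiShi} for a survey. Our subject is the following three results of~\cite{BLMSS}, the first of which was found independently by Deng, Liu and Tian~\cite{DLT}.

\begin{theorem}[Bezegov\'a, Lu\v{z}ar, Mockov\v{c}iakov\'a, Sot\'ak, \v{S}krekovski]
\label{thm:source}
Let $G$ be a graph with maximum degree $\Delta$.
\begin{itemize}
\item[$(a)$] If $G$ is a tree, then $\chis{G}\le\treebound$, and this is tight.
\item[$(b)$] If $G$ is outerplanar, then $\chis{G}\le\treebound+12$.
\item[$(c)$] If $G$ is outerplanar and $\Delta\le 3$, then $\chis{G}\le 5$, and this is tight.
\end{itemize}
\end{theorem}

Han, Li, Luo and Miao~\cite{HLLM} extended $(a)$ to list colorings. Wang, Wang and Wang~\cite{WWW} lowered the constant in $(b)$ to $5$ by an edge-partition method.

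We prove all three parts of Theorem~\ref{thm:source}, using only elementary facts about outerplanar graphs. For $(a)$, we order the colors cyclically at each vertex, an idea already present in~\cite{BLMSS} and in the list colorings of~\cite{HLLM,MSWY}. We maintain one invariant that is symmetric in parent and child, so the position of a path relative to the root no longer has to be examined.

For $(b)$, we follow~\cite{BLMSS,WWW} in coloring a forest and the remaining edges with separate colors, and~\cite{WWW} in making the latter color classes induced matchings. The partition into a forest and a subcubic graph is of the kind considered by Balogh, Kochol, Pluh\'ar and Yu~\cite{BKPY}. A single greedy pass then gives the constant $8$.

For $(c)$, we keep two ideas of~\cite{BLMSS}: splitting at bridges, and reserving the fifth color for chords and pendant edges. The main work there consists of adding chords, contracting them, and coloring the resulting cactus according to the lengths of its cycles. We replace all of this by one induction on a path, which does not depend on the lengths of the faces.

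Graphs are finite and simple. A color \textit{appears} at a vertex if some edge incident with the vertex has that color. A \textit{$4$-path} is a path with four edges. A set of edges is \textit{rainbow} if its colors are pairwise distinct. A matching is \textit{induced} if no edge of the graph joins two of its edges.

\section{Trees}

We begin with part $(a)$. The count proving tightness is the one in~\cite{BLMSS}.

\begin{theorem}
\label{thm:trees}
Every tree $T$ with maximum degree $\Delta\ge1$ satisfies
$$
\chis{T}\le\treebound,
$$
and for each $\Delta$ some tree attains the bound.
\end{theorem}

\begin{proof}
Suppose that a vertex $v$ and its neighbors $v_1,\dots,v_\Delta$ all have degree $\Delta$. Take a star edge coloring with $\Delta+s$ colors in which $vv_i$ has color $i$. For each $i$, at least $\Delta-1-s$ colors $j\le\Delta$ with $j\ne i$ appear at $v_i$. If $j$ appears at $v_i$, then $i$ does not appear at $v_j$. Hence $\Delta(\Delta-1-s)\le\binom{\Delta}{2}$, which gives $s\ge\lfloor\Delta/2\rfloor$.

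For the upper bound, put $k=\lfloor\Delta/2\rfloor$ and fix $\Delta+k$ colors. A \textit{ring} is a cyclic sequence of $\Delta$ distinct colors, so it misses exactly $k$ colors. Root $T$, give the root any ring, and work downwards. When a vertex has received its ring, color its uncolored edges so that all its edges have distinct colors from that ring. A child joined to it by an edge of color $c$ receives the same ring, except that the $k$ colors following $c$ are replaced by the $k$ missing colors. The resulting coloring is proper, and it has the following property.
\begin{itemize}
\item[$(*)$] If $xy$ has color $c$, then the $k$ colors following $c$ in the ring of $y$ do not appear at $x$.
\end{itemize}
Indeed, these are exactly the colors missing from the ring of $x$, whichever of $x$ and $y$ is the parent.

Now let $wxyzt$ be a $4$-path. Of any two colors in a ring, one is among the $k$ colors following the other. So by symmetry we may assume that, in the ring of $y$, the color of $yz$ is among the $k$ colors following that of $xy$. By $(*)$, it differs from the color of $wx$, and the path is not bichromatic.
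\end{proof}

\section{Outerplanar graphs}

The next theorem contains part $(b)$.

\begin{theorem}
\label{thm:outer}
Every outerplanar graph $G$ with maximum degree $\Delta$ satisfies
$$
\chis{G}\le\treebound+8.
$$
\end{theorem}

\begin{proof}
We may assume that $G$ has at least three vertices. Add edges to obtain a triangulated polygon $M$. We partition $E(M)$ into a forest and eight induced matchings.

Build $M$ from one side of the polygon by gluing on its triangles one at a time, and order the vertices as they arrive. Each vertex $v$ after the first two is glued onto an edge, whose ends are its only earlier neighbors. No edge is used for gluing twice. Let $p(v)$ be the later of these two neighbors, and call the edge $vp(v)$ \textit{blue}. Every vertex has at most one non-blue edge to an earlier vertex, so the non-blue edges form a forest $F$. If $p(v)=u$, then $v$ was glued onto one of the at most two edges from $u$ to earlier vertices. Thus $u$ has at most two blue edges to later vertices, and at most three blue edges in all.

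Process the vertices in order. At $u$, give the blue edges from $u$ to later vertices distinct colors from $\{1,\dots,8\}$ that do not appear at any earlier neighbor of $u$. All blue edges at those neighbors are already colored, and they use at most six colors, so this is possible. We claim the following.
\begin{itemize}
\item[$(**)$] If $uv\in E(M)$ with $u$ earlier than $v$, and $e\ne uv$ is a blue edge at $v$, then the color of $e$ does not appear at $u$.
\end{itemize}
Indeed, the earlier end of $e$ is $v$ or $p(v)$, and in both cases it has $u$ as an earlier neighbor. By $(**)$ and the choice of distinct colors at each step, every color class is an induced matching of $M$.

Keep these colors on the blue edges of $G$. Color the forest $F\cap G$ with $\treebound$ further colors by applying Theorem~\ref{thm:trees} to its components. In a bichromatic path or cycle with four edges, each color occurs on two edges joined by a third. Such a path or cycle therefore contains no blue edge and lies in $F\cap G$, which is impossible.
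\end{proof}

We turn to part $(c)$. For tightness we recall the example of~\cite{BLMSS}, a $5$-cycle $v_1\dots v_5$ with a pendant edge at each vertex. Suppose that four colors suffice. Some color repeats on the cycle, and only one can, since two repeated colors give a bichromatic $4$-path. So we may assume that $v_1v_2,v_2v_3,v_3v_4,v_4v_5,v_5v_1$ have colors $1,2,1,3,4$. The pendant edges at $v_1$ and $v_4$ cannot have color $2$, so they have colors $3$ and $4$, respectively. Together with $v_4v_5v_1$ they form a bichromatic $4$-path, a contradiction.

The upper bound rests on one lemma. A \textit{chorded path} is a path $x_0x_1\dots x_{m+1}$, with $m\ge2$ and edges $e_i=x_ix_{i+1}$, together with a matching of noncrossing chords, each joining two nonconsecutive vertices among $x_2,\dots,x_m$. Thus no chord touches the first edge or the last vertex. A proper coloring of $e_0,\dots,e_m$ with colors from $\{1,2,3,4\}$ is \textit{good} if
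\begin{itemize}
\item no four consecutive edges are bichromatic;
\item the four edges adjacent to each chord are rainbow;
\item the first three edges are rainbow, and so are the last three.
\end{itemize}

\begin{lemma}
\label{lem:path}
In a chorded path, every assignment of three distinct colors to $e_0$, $e_1$ and $e_m$ extends to a good coloring.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=2$ being trivial. Let $m\ge3$, and let $e_0,e_1,e_m$ have colors $1,2,3$. If there is no chord at $x_2$, give $e_2$ color $4$ and apply induction to $e_1,\dots,e_m$. The result is good because $e_0,e_1,e_2$ are rainbow.

Otherwise there is a chord $x_2x_j$ with $4\le j\le m$. Color $e_2$, $e_{j-1}$ and $e_j$ as shown, so that the four edges adjacent to this chord are rainbow:
$$
\begin{array}{c|cc|ccc|ccc}
 & e_0 & e_1 & e_2 & \cdots & e_{j-1} & e_j & \cdots & e_m\\ \hline
j<m & 1 & 2 & 3 & \cdots & 1 & 4 & \cdots & 3\\
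j=m & 1 & 2 & 4 & \cdots & 1 & 3 & &
\end{array}
$$
Apply induction to the \emph{reversed} path $Q=e_j,e_{j-1},\dots,e_2$ with the chords on $x_3,\dots,x_{j-1}$. If $j<m$, apply it also to $R=e_{j-1},e_j,\dots,e_m$ with the chords on $x_{j+1},\dots,x_m$. As chords do not cross, this accounts for all other chords. The two colorings agree on their common edges $e_{j-1}$ and $e_j$.

The combined coloring is proper, and $e_0,e_1,e_2$ are rainbow. The last three edges are rainbow, since they begin $Q$ if $j=m$ and end $R$ if $j<m$. Finally, four consecutive edges lying in neither $Q$ nor $R$ start at $e_0$, $e_1$ or $e_{j-2}$. They then contain, respectively, $e_0,e_1,e_2$, the last three edges of $Q$, or the first three edges of $Q$. So they are not bichromatic.
\end{proof}

\begin{theorem}
\label{thm:subcubic}
Every subcubic outerplanar graph $G$ satisfies
$$
\chis{G}\le5.
$$
\end{theorem}

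\begin{proof}
We use induction on the number of edges, and may assume that $G$ is connected and not a star. Suppose that $uv$ is a bridge that is not pendant. Color its two sides by induction, each together with $uv$. Permute the colors on each side so that $uv$ has color $5$, the other edges at $u$ have colors in $\{1,2\}$, and those at $v$ have colors in $\{3,4\}$. A path meeting both sides in edges other than $uv$ then has three colors, and we are done.

So all bridges are pendant. Deleting the leaves gives a bridgeless graph, which is $2$-connected because it is subcubic. Hence $G$ consists of a cycle $C$, noncrossing chords of $C$, and pendant edges, and the edges outside $C$ form a matching. We color $C$ properly with $1,2,3,4$ so that no four consecutive edges are bichromatic and the four edges adjacent to each chord are rainbow.

If $C$ has no chord, cut it open into a path $e_0,\dots,e_m$ and apply Lemma~\ref{lem:path}. Four consecutive edges that cross the cut contain $e_m,e_0,e_1$ or $e_{m-2},e_{m-1},e_m$, and both triples are rainbow.

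If $C$ has a chord $xy$, give its four adjacent edges distinct colors. Orient $C$, and extend each of the two arcs between $x$ and $y$ by the edge preceding it. With the chords inside the arcs, this gives two chorded paths, each with its first, second and last edges colored distinctly. Apply Lemma~\ref{lem:path} to both. Any four consecutive edges of $C$ lie in one of these paths, or contain the first three or the last three edges of one, so they are not bichromatic.

Give all chords and pendant edges color $5$. A bichromatic path or cycle with four edges that uses color $5$ has an edge of color $5$ between two edges of equal color. This edge is not pendant, and it is not a chord because the edges adjacent to a chord are rainbow. Hence we have a star edge coloring.
\end{proof}

This completes the proof of Theorem~\ref{thm:source}. We add that a variation of the proof of Theorem~\ref{thm:outer} recovers the bound $\treebound+5$ of~\cite{WWW} when $\Delta\ge5$. Keep $M$ and the vertex order, but choose the blue edges while coloring. When $u$ is processed, call an edge $uv$ of $G$ \textit{free} if $v$ is later than $u$ and has no blue edge yet. Make two free edges blue, or all of them if there are fewer, preferring those with $p(v)=u$, and color them by the same rule as before.

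Again each vertex has at most three blue edges. If $v$ has two earlier neighbors in $G$, then one of the edges to them becomes blue, at the latest when $p(v)$ is processed. So the non-blue edges of $G$ form a forest $F$. If two edges became blue at $u$, then $d_F(u)\le\Delta-2$. Otherwise no edge of $F$ from $u$ to a later vertex $v$ was free, which forces $p(v)=u$, and so $d_F(u)\le3\le\Delta-2$. Property $(**)$ now follows by induction on $v$. The only new case is $e=wv$ with $w$ earlier than $u$. Then $wu\in E(M)$, and the color of $e$ differs from that of $wu$ (if blue) because both were colored at $w$, and from that of every other blue edge at $u$ by $(**)$ for $wu$. Thus $\lfloor\frac32(\Delta-2)\rfloor+8=\treebound+5$ colors suffice.

These arguments do not settle the following conjecture from~\cite{BLMSS}, which is known for cactus graphs~\cite{ODY}.

\begin{conjecture}[Bezegov\'a, Lu\v{z}ar, Mockov\v{c}iakov\'a, Sot\'ak, \v{S}krekovski]
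Every outerplanar graph $G$ with maximum degree $\Delta\ge3$ satisfies $\chis{G}\le\treebound+1$.
\end{conjecture}

\end{document}
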